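\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{lem}[tm]{Lemma}
\newtheorem*{known}{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}
\begin{center}
{\Large\bf New points on curves and torsion of elliptic curves over abelian fields of even degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
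Khawaja and Siksek conjectured that a curve of genus at least $2$ has no new points over $100\%$ of the number fields in a family of fixed degree. This was recently proved for quadratic extensions. We prove it for abelian extensions with any given Galois group of $2$-power order, and for cyclic extensions of any even degree, for every curve of genus at least $4$ over every number field. For multiquadratic extensions we show that a curve of genus at least $3$ almost never gains any point at all. Consequently, over $100\%$ of the multiquadratic fields of any given degree, every torsion group of an elliptic curve is on the list of Kamienny, Kenku and Momose.
\end{abstract}

\section{Introduction}

Let $X$ be a curve (smooth, projective and geometrically irreducible) of genus $g\geq 2$ over a number field $F$. By Faltings' theorem, $X(K)$ is finite for every finite extension $K/F$. A point $x\in X(K)$ is called \emph{new} if $F(x)=K$. Mazur and Rubin \cite{mr} showed, under a hypothesis on the endomorphisms of the Jacobian, that for a positive density of primes $\ell$ there are infinitely many cyclic extensions $K/F$ of degree $\ell^n$ with $X(K)=X(F)$.

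Much more should be true. Khawaja and Siksek \cite{ks} conjectured, for $F=\Q$, that $X$ has no new points over $100\%$ of the fields in a family of fixed degree, ordered by discriminant. They proved this for several curves over quadratic and cubic fields. Families with a prescribed Galois group are considered in \cite{ks2}. In degree $2$ the question is settled by the following theorem.

\begin{known}[\cite{quad}]
Let $X$ be a curve of genus at least $2$ over a number field $F$. Then $X(K)=X(F)$ for $100\%$ of the quadratic extensions $K/F$.
\end{known}

One cannot reach other abelian extensions by applying this theorem along a tower. The quadratic subfields of a typical biquadratic field have twice the usual number of ramified primes, so they belong to a set of density zero. The cyclic quartic fields containing a given quadratic field $K_0$ also have density zero among the quadratic extensions of $K_0$. We will not use the theorem.

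For a finite abelian group $G$, a \emph{$G$-extension} is an extension $K/F$ together with an isomorphism $\Gal(K/F)\simeq G$. We order $G$-extensions by absolute discriminant, and write $\Z_m$ for the cyclic group of order $m$. Our main result is the following.

\begin{tm}\label{main}
Let $X$ be a curve of genus $g\geq 3$ over a number field $F$, and let $G$ be a finite abelian group of even order.
\begin{itemize}
\item[(i)] If $G=\Z_2^k$, then $X(K)=X(F)$ for $100\%$ of the $G$-extensions $K/F$.
\item[(ii)] Suppose that $g\geq 4$, and that $G$ is cyclic or has a non-cyclic Sylow $2$-subgroup. Then $X$ has no new points over $100\%$ of the $G$-extensions of $F$. In particular this holds for every non-trivial abelian $2$-group $G$.
\item[(iii)] If $X$ is neither hyperelliptic nor bielliptic over $\Qb$, then the conclusion of (ii) holds with no further condition on $G$.
\end{itemize}
\end{tm}

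The possible torsion groups of elliptic curves over quadratic fields were found by Kamienny \cite{kam} and Kenku and Momose \cite{km}. Applying Theorem \ref{main} to modular curves, we find that their list suffices for almost all multiquadratic fields, however large the degree.

\begin{tm}\label{tors}
Let $k\geq 1$. For $100\%$ of the multiquadratic fields $K$ of degree $2^k$, the torsion subgroup of every elliptic curve over $K$ is one of the following $23$ groups:
$$\Z_m,\ \text{ for } 1\leq m\leq 18,\ m\neq 17,$$
$$\Z_2\oplus\Z_{2m},\ \text{ for } 1\leq m\leq 6.$$
\end{tm}

The idea of the proof is that an extra point over $K$ would let us recover one large ramified prime of $K$ from the others, up to few possibilities. Most fields do not allow this. The number of possibilities is bounded by the ranks of Jacobians over fields that are unramified at the prime in question.

\section{One ramified prime cannot be recovered from the others}

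Let $H=G[2]\simeq\Z_2^k$. For a $G$-extension $K$ put $d(K)=N(\operatorname{disc}K/F)^{2/|G|}$. By Wright's theorem \cite{wr}, the number of $G$-extensions with $d(K)\leq T$ is asymptotic to a positive multiple of
$$V(T)=T(\log T)^{2^k-2}.$$
Below, $\fn$ denotes a squarefree ideal of $F$ and $\omega(\fn)$ its number of prime factors. If $u$ is multiplicative and $0\leq u(\fp)\leq C$ for all primes $\fp$, then
\begin{equation}\label{mean}
\sum_{N\fn\leq T}u(\fn)\ll_{C,F}\frac{T}{\log T}\exp\Big(\sum_{N\fp\leq T}\frac{u(\fp)}{N\fp}\Big)\qquad(T\geq 2).
\end{equation}
This follows from \cite[Theorem 01]{ht} on grouping the ideals by norm.

We first show that the fixed field $K^H$ may be treated as constant. Among the primes not dividing $|G|$, let $\fb$ be the product of those with ramification index $2$ in $K$, and $\fa$ the product of those with larger index. The formula for tame discriminants gives $d(K)\geq N\fb\cdot N\fa^{4/3}$. Only finitely many homomorphisms $\Gal(\Qb/F)\to G$ are unramified outside $|G|$. Hence $O\big((2^k-1)^{\omega(\fb)}|G|^{\omega(\fa)}\big)$ extensions have a given pair $(\fa,\fb)$. By (\ref{mean}), the number of $K$ with $d(K)\leq T$ and $N\fa>A$ is
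$$\ll V(T)\sum_{N\fa>A}|G|^{\omega(\fa)}N\fa^{-4/3},$$
and the sum tends to $0$ as $A\to\infty$. The field $K^H$ is unramified outside $\fa|G|$, so for $N\fa\leq A$ it lies in a finite set.

It is therefore enough to fix a field $K_0$ and study the set $\cF$ of $G$-extensions with $K^H=K_0$. A property holds for \emph{almost all} $K\in\cF$ if it fails for $o(V(T))$ members with $d(K)\leq T$. Note that $K_0=F$ if $G=\Z_2^k$, and that $K_0/F$ is cyclic if $G$ is.

Let $S_0$ be the set of primes of $F$ that divide $2$ or ramify in $K_0$. For $K\in\cF$ let $\fm=\fm(K)$ be the product of the ramified primes outside $S_0$. Each $\fq\mid\fm$ has an inertia group of order $2$, whose generator we denote by $\sigma_\fq\in H$. We have $N\fm\leq d(K)$, and only $O(1)$ members of $\cF$ have given $\fm$ and $(\sigma_\fq)_{\fq\mid\fm}$.

A \emph{Chebotarev set} is a set of primes of $F$ that agrees, up to finitely many elements, with the primes having a given Frobenius class in some finite Galois extension of $F$. Suppose that for every $\fn$ we are given a set $\Sigma(\fn)$ of $\Qb$-points on a fixed variety over $K_0$. We call this family \emph{small} if $|\Sigma(\fn)|\leq C^{1+\omega(\fn)}$ for some constant $C$.

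\begin{lem}\label{count}
Let $\sigma\in H\setminus\{1\}$, let $\cP$ be a Chebotarev set and let $\Sigma$ be a small family. For almost all $K\in\cF$ there is a prime $\fq\in\cP$ dividing $\fm$ such that $\sigma_\fq=\sigma$ and every $K$-rational point of $\Sigma(\fm/\fq)$ is fixed by $\sigma$.
\end{lem}

\begin{proof}
Consider the $K$ with $d(K)\leq T$, and put $z=(\log T)^{2^kC+1}$. Let $\delta>0$ be the density of $\cP$.

First count those $K$ for which no prime $\fq\mid\fm$ satisfies $\fq\in\cP$, $N\fq>z$ and $\sigma_\fq=\sigma$. Apply (\ref{mean}) with $u(\fp)=2^k-2$ if $\fp\in\cP$ and $N\fp>z$, and $u(\fp)=2^k-1$ otherwise. By Chebotarev's theorem the count is
$$\ll V(T)\Big(\frac{\log z}{\log T}\Big)^{\delta}=o(V(T)).$$

Now suppose that $K$ has such a prime $\fq$, and that $\sigma$ moves a $K$-rational point $y\in\Sigma(\fn)$, where $\fn=\fm/\fq$. Then $\fq$ ramifies in $K_0(y)$. It is the only prime that does so, apart from those in $S_0$ and those dividing $\fn$. Thus $\fq$ is determined by $\fn$ and $y$. Since $N\fn\leq T/z$, the number of such $K$ is
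$$\ll\sum_{N\fn\leq T/z}(2^kC)^{1+\omega(\fn)}\ll\frac Tz(\log T)^{2^kC}=\frac{T}{\log T}=o(V(T)).\qedhere$$
\end{proof}

In particular, for a fixed finite extension $L/K_0$ we have
\begin{equation}\label{disj}
K\cap L=K_0\quad\text{for almost all }K\in\cF.
\end{equation}
Indeed, for almost all $K$ every $\sigma\in H\setminus\{1\}$ generates the inertia group at a prime unramified in $L$, and so acts trivially on $K\cap L$.

Our small families come from the uniform Mordell--Lang theorem. For an irreducible closed subvariety $W$ of an abelian variety $A$ over $\Qb$, the \emph{Ueno locus} is the union of all translates of non-zero abelian subvarieties that lie in $W$. Let $W^\circ$ be its complement in $W$.

\begin{known}[Gao, Ge and K\"uhne, {\cite[Theorem 1.1$'$]{ggk}}]
There is a constant $c=c(A,W)$ such that $|W^\circ(\Qb)\cap\Gamma|\leq c^{1+\operatorname{rank}\Gamma}$ for every subgroup $\Gamma\subset A(\Qb)$ of finite rank.
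\end{known}

Fix a finite extension $L/F$, a finite set $S$ of primes of $F$ and an integer $e$. Let $\cM(\fn)$ be the set of Galois extensions $M/L$ of degree dividing $2^e$ in which every ramified finite prime lies above $S$ or divides $\fn$.

\begin{lem}\label{small}
Let $A$ be an abelian variety over $L$, and let $W\subset A_{\Qb}$ be irreducible and closed. There is a constant $C$ such that, for all $\fn$, at most $C^{1+\omega(\fn)}$ points of $W^\circ$ are defined over some member of $\cM(\fn)$. The same holds for the points of a curve $Z/L$ of genus at least $2$ with $Z(L)\neq\emptyset$.
\end{lem}

\begin{proof}
We may enlarge $L$ and $S$, replacing each $M$ by its compositum with the new $L$. So assume that $A[2]\subset A(L)$, and that the primes dividing $2$ and the primes of bad reduction lie above $S$.

Let $\Pi$ be the Galois group of the maximal pro-$2$ extension of $L$ unramified outside $S$, $\fn$ and infinity. By Kummer theory and the $S$-unit theorem, $\Pi$ is generated by $s\ll 1+\omega(\fn)$ elements. Counting homomorphisms from $\Pi$ to groups of order dividing $2^e$, we get $|\cM(\fn)|\ll 2^{es}$.

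Each $M\in\cM(\fn)$ corresponds to a subgroup $\Pi_M$ of index at most $2^e$, which has at most $2^es$ generators. By $2$-descent, $A(M)/2A(M)$ embeds in $\operatorname{Hom}(\Pi_M,A[2])$. Hence
$$\operatorname{rank}A(M)\ll 1+\omega(\fn),$$
and we apply the theorem above with $\Gamma=A(M)$. For the last statement, embed $Z$ in its Jacobian, where it has empty Ueno locus.
\end{proof}

\section{The extra points come from finitely many covers}

Let $W\subset\operatorname{Pic}^2(X)$ be the surface of effective classes, and let $U$ be its Ueno locus. By the theorems of Ueno and Kawamata \cite{kaw}, $U$ is closed, and $U\neq W$ if the stabilizer of $W$ is finite. As $g\geq 3$, a translation preserving $W$ also preserves the theta divisor, so it is trivial. Therefore $U$ is a finite union of curves of genus $1$.

Let $R\subset X\times X$ be the set of pairs $(x,x')$ such that the divisor $x+x'$ moves in a pencil or has its class in $U$. The map $\operatorname{Sym}^2X\to W$ is injective away from the hyperelliptic pencil, if there is one. So $R$ is closed, symmetric, defined over $F$, and of dimension at most $1$. Each one-dimensional component of $R$ is either the graph of the hyperelliptic involution or lies over a component of $U$. In particular no fibre $\{x\}\times X$ lies in $R$, and both projections $R\to X$ are finite.

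\begin{lem}\label{corr}
For almost all $K\in\cF$ the following holds. If $x\in X(K)$ and $\sigma\in H$ satisfy $\sigma x\neq x$, then $(x,\sigma x)\in R$.
\end{lem}

\begin{proof}
Fix $\sigma\neq1$. Choose $L\supset K_0$ with a point $x_0\in X(L)$, and use $2x_0$ to identify $\operatorname{Pic}^2(X)$ with the Jacobian over $L$. Define $\cM(\fn)$ with $S=S_0$ and $e=k$.

Let $\Sigma(\fn)$ be the set of $x\in X(\Qb)$ for which there is an $x'$ with $(x,x')\notin R$ and with the class $[x+x']$ defined over a member of $\cM(\fn)$. Such a class lies in $W^\circ$ and contains only one effective divisor. So $\Sigma$ is small by Lemma \ref{small}.

Let $\fq$ be given by Lemma \ref{count}, with $\cP$ the set of all primes, and put $\fn=\fm/\fq$. The fixed field $K^\sigma$ is unramified at $\fq$, so $LK^\sigma\in\cM(\fn)$. The divisor $x+\sigma x$ is defined over $K^\sigma$. If $(x,\sigma x)\notin R$, then $x\in\Sigma(\fn)$, and hence $\sigma x=x$.
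\end{proof}

By a \emph{cover of rank $j$} we mean a curve $Y/K_0$ with a faithful action of $H'=\Z_2^j$ defined over $K_0$, together with the quotient map $\pi:Y\to B$. We say that it \emph{reaches} $K$ if there is a point $y\in Y(K)$ with
$$\pi(y)\in B(K_0)\quad\text{and}\quad[K_0(y):K_0]=2^j.$$
In that case $\pi$ is unramified at $y$, and there is a surjection $\rho:H\to H'$ with $\tau(y)=\rho(\tau)\cdot y$ for all $\tau\in H$.

\begin{lem}\label{covers}
Let $j\geq1$. There is a finite set of covers $Y\to B$ of rank $j$, with $Y$ of genus at least $g$, such that the following holds for almost all $K\in\cF$. If $X(K)$ contains a point of degree $2^j$ over $K_0$, then one of these covers reaches $K$.

When $j=1$, each of them either has $B$ of genus $1$, or is the quotient of $X$ by the hyperelliptic involution.
\end{lem}

\begin{proof}
Let
$$R_j=\{(x_\tau)_{\tau\in H'}\in X^{H'}:\ (x_\tau,x_{\tau'})\in R\text{ whenever }\tau\neq\tau'\}.$$
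The group $H'$ acts on $R_j$ by shifting the indices. All projections $R_j\to X$ are finite, so $\dim R_j\leq1$. Let $\Xi$ be the finite set of isolated and singular points of $R_j$, taken with its reduced structure. Let $L\supset K_0$ be a number field over which all points of $\Xi$ and all geometric components of $R_j$ are defined.

Suppose that $K$ satisfies (\ref{disj}) and the conclusion of Lemma \ref{corr}. Let $x\in X(K)$ have degree $2^j$ over $K_0$, and identify $\Gal(K_0(x)/K_0)$ with $H'$. Then $y=(\tau x)_\tau$ lies on $R_j$, and its conjugates over $K_0$ are its $2^j$ distinct shifts. By (\ref{disj}), none of them is in $\Xi$.

Thus $y$ lies on a unique geometric component $Y_0$ of $R_j$, which has dimension $1$. By uniqueness $Y_0$ is defined over $K$, and hence over $K\cap L=K_0$. So $Y_0$ contains all shifts of $y$. Each of these lies on only one component, so every shift preserves $Y_0$.

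The normalization $Y$ of $Y_0$ is then a cover of rank $j$ that reaches $K$. It dominates $X$, so its genus is at least $g$. For $j=1$ we have $R_1=R$, and the last assertion follows from the description of the components of $R$.
\end{proof}

\section{Almost all fields cannot be reached by these covers}

Let $\pi:Y\to B$ be a cover of rank $j$. Let $\gamma$ be the genus of $B$, and let $\cB\subset B(\Qb)$ be the set of branch points, with $r=|\cB|$. All ramification indices above $\cB$ equal $2$. So $\cB$ is the disjoint union of the sets $\cB_\sigma$, for $\sigma\in H'\setminus\{1\}$, where $\cB_\sigma$ consists of the points with inertia group $\langle\sigma\rangle$. By an \emph{orbit} we mean an orbit of $\Gal(\Qb/K_0)$ on $\cB$.

Consider the following condition on an element $\sigma\in H'\setminus\{1\}$ and a Chebotarev set $\cP$.
\begin{itemize}
\item[$(*)$] Let $\fq\in\cP$. Suppose that for each prime $\fQ\mid\fq$ of $K_0$ we are given an orbit $O_\fQ\subset\cB_\sigma$ on which the Frobenius at $\fQ$ has a fixed point. Then $\cA=\cB\setminus\bigcup_\fQ O_\fQ$ satisfies $4\gamma+|\cA|\geq5$.
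\end{itemize}
The condition is void at $\fq$ if, for some $\fQ\mid\fq$, there is no such orbit.

\begin{lem}\label{key}
If $(*)$ holds for some $\sigma$ and $\cP$, then almost all $K\in\cF$ are not reached by $\pi$.
\end{lem}

\begin{proof}
For every $\cA\subset\cB$ with $4\gamma+|\cA|\geq5$ we choose a Galois cover $Z_\cA\to B$ over $\Qb$ as follows.
\begin{itemize}
\item If $\gamma\geq2$, take $Z_\cA=B$.
\item If $\gamma=1$, take an unramified double cover of $B$, and then a double cover of it branched at the two preimages of one point of $\cA$. Let $Z_\cA$ be the Galois closure over $B$.
\item If $\gamma=0$, choose a coordinate $w$ in which $\cA$ contains five distinct points $b_1,\dots,b_4,\infty$, and adjoin the four square roots $\sqrt{w-b_i}$.
\end{itemize}
In each case $Z_\cA$ has genus at least $2$, the Galois group is a $2$-group, the cover is unramified outside $\cA$, and all ramification indices are at most $2$. Let $L\supset K_0$ be a number field over which these covers and their automorphisms are defined, and over which each $Z_\cA$ has a point.

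Choose a finite set $S\supset S_0$ outside which $B$ has a smooth model, the points of $\cB$ have distinct reductions, and all our covers extend to covers branched only along the closures of their branch points. By Abhyankar's lemma, each cover is \'etale locally either unramified or given by the square root of a local equation of its branch divisor. This has two consequences for $t\in B(K_0)\setminus\cB$ and a prime $\fP$ of $K_0$ not above $S$.
\begin{itemize}
\item[(a)] The fibre $\pi^{-1}(t)$ is ramified at $\fP$ exactly when $t$ meets $\cB$ modulo $\fP$ with odd multiplicity. In that case $t$ meets a single orbit, and the Frobenius at $\fP$ has a fixed point on it. This orbit lies in $\cB_\tau$, where $\tau$ generates the image of inertia in $H'$.
\item[(b)] If $\cA$ is a union of orbits and $t$ meets $\cA$ modulo $\fP$ with even multiplicity, possibly zero, then the fibre of $Z_\cA$ over $t$ is unramified at the primes of $L$ above $\fP$.
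\end{itemize}

Define $\cM(\fn)$ using $L$, $S$ and $e=4$; the degrees of the covers $Z_\cA\to B$ divide $2^4$. Let $\Sigma(\fn)$ be the set of $y\in Y(\Qb)$ such that $\pi(y)$ is the image of a point of $Z_\cA(M)$, for some $\cA$ and some $M\in\cM(\fn)$. This family is small by Lemma \ref{small}. For almost all $K$, the conclusion of Lemma \ref{count} holds for $\Sigma$, the set $\cP\setminus S$, and every non-trivial element of $H$.

Suppose that such a $K$ is reached through $y$ and $\rho$, and put $t=\pi(y)$. Choose $\tilde\sigma\in H$ with $\rho(\tilde\sigma)=\sigma$. Let $\fq$ be the prime that Lemma \ref{count} gives for $\tilde\sigma$, and put $\fn=\fm/\fq$. By (a), modulo each $\fQ\mid\fq$ the point $t$ meets one orbit $O_\fQ\subset\cB_\sigma$ as in $(*)$. So $\cA=\cB\setminus\bigcup_\fQ O_\fQ$ satisfies $4\gamma+|\cA|\geq5$.

The point $t$ does not meet $\cA$ at any prime above $\fq$. By (a), it meets $\cA$ with even multiplicity at each prime that neither lies above $S$ nor divides $\fm$. By (b), $t$ lifts to a point of $Z_\cA$ over a member of $\cM(\fn)$, that is, $y\in\Sigma(\fn)$. Hence $\tilde\sigma$ fixes $y$. This is impossible, since $\tilde\sigma(y)=\sigma\cdot y\neq y$.
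\end{proof}

It remains to check $(*)$. In the next two proofs, $L$ denotes a finite Galois extension of $F$ containing $K_0$ and the coordinates of the branch points. We use Jordan's theorem that a finite group acting transitively on at least two points has an element without fixed points.

\begin{lem}\label{high}
Let $j\geq2$. Suppose that $Y$ has genus at least $4$, or that $Y$ has genus $3$ and $K_0=F$. Then $(*)$ holds for some $\sigma$ and $\cP$.
\end{lem}

\begin{proof}
Choose $\sigma$ with $|\cB_\sigma|$ minimal, so that $|\cB_\sigma|\leq r/3$. If $\cB_\sigma$ is empty, $(*)$ is void. Otherwise $r\geq 2^j-1$, and any $\cA$ as in $(*)$ has $|\cA|\geq r-\lfloor r/3\rfloor$. Thus $(*)$ holds for any $\cP$ if $\gamma\geq1$ or $r\geq7$.

In the remaining case $\gamma=0$, $r\leq 6$ and $j=2$. By the Riemann--Hurwitz formula, $Y$ has genus $r-3$. So $r=6$, $K_0=F$ and $|\cB_\sigma|\leq2$. If the orbits in $\cB_\sigma$ are single points, then $|\cA|=5$. If $\cB_\sigma$ is one orbit of size $2$, let $\cP$ be the set of primes whose Frobenius exchanges its two points. Then $(*)$ is void.
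\end{proof}

\begin{lem}\label{one}
Let $\pi$ be one of the covers of rank $1$ from Lemma \ref{covers}. Suppose that $K_0=F$, or that $K_0/F$ is cyclic and $g\geq4$. Then $(*)$ holds for some $\cP$.
\end{lem}

\begin{proof}
Here $\cB_\sigma=\cB$. Since $K_0/F$ is cyclic, there is a Chebotarev set $\cP_0$ of primes that remain prime in $K_0$. For these primes, $\cA$ is the complement of a single orbit.

Suppose that $\gamma=1$, so that $r\geq4$. If there are at least two orbits, take $\cP=\cP_0$. If there is only one, choose $\phi\in\Gal(L/K_0)$ with no fixed point on $\cB$. Let $\cP$ consist of the primes whose Frobenius class in $\Gal(L/F)$ contains $\phi$. Each of them has a factor $\fQ$ in $K_0$ with Frobenius $\phi$, so $(*)$ is void.

Now suppose that $\pi$ is the hyperelliptic quotient of $X$. Then $r=2g+2\geq8$. The cover is defined over $F$, so $\Gal(L/F)$ acts on $\cB$ and permutes the orbits. There are three cases.

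\emph{Every orbit has at most $r-5$ points.} Take $\cP=\cP_0$.

\emph{Some orbit $O$ has more than $r/2$ points.} Then $O$ is stable under $\Gal(L/F)$. Choose $\phi\in\Gal(L/K_0)$ with no fixed point on $O$, and define $\cP$ from $\phi$ as before. For $\fq\in\cP$, the Frobenius at every $\fQ\mid\fq$ is conjugate to $\phi$ in $\Gal(L/F)$, and so has no fixed point on $O$. Hence $\cA\supset O$ and $|\cA|\geq5$.

\emph{Neither of these holds.} Then $r-4\leq r/2$, so $r=8$, $g=3$ and $K_0=F$. One or two orbits have $4$ points, and any others are smaller. A Sylow $2$-subgroup $P$ of $\Gal(L/F)$ is transitive on each orbit of size $4$. Maximal subgroups of $P$ are normal, so the elements of $P$ with a fixed point on such an orbit all lie in one maximal subgroup. A group is never the union of two proper subgroups. Hence some $\phi\in P$ has no fixed point on any orbit of size $4$. For the corresponding $\cP$, the set $\cA$ is the complement of one orbit with at most $3$ points, and $|\cA|\geq5$.
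\end{proof}

We can now prove Theorem \ref{main}. As shown in Section 2, it is enough to treat almost all $K\in\cF$, for each fixed $K_0$.

In case (i) we have $K_0=F$. By Lemmas \ref{key}, \ref{high} and \ref{one}, almost all $K$ are reached by none of the covers of Lemma \ref{covers} with $1\leq j\leq k$. Hence $X(K)=X(F)$ for almost all $K$.

In case (ii), a new point has degree $2^k$ over $K_0$, so only the covers of rank $k$ matter. If the Sylow $2$-subgroup of $G$ is not cyclic, then $k\geq2$ and Lemma \ref{high} applies. If $G$ is cyclic, then $k=1$, $K_0/F$ is cyclic, and Lemma \ref{one} applies. We conclude by Lemmas \ref{covers} and \ref{key}.

In case (iii), $\operatorname{Sym}^2X\simeq W$ contains no curve of genus $1$, by a theorem of Harris and Silverman \cite{hs}. Thus $R$ is empty, and Lemma \ref{corr} gives $X(K)=X(K_0)$ for almost all $K$. This completes the proof of Theorem \ref{main}.

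\section{Torsion over almost all multiquadratic fields lies in the quadratic list}

Let $F=\Q$ and $G=\Z_2^k$. By (\ref{disj}), almost all $K$ contain neither $i$ nor $\sqrt{-3}$. The only roots of unity in such a multiquadratic field are $\pm1$. By the Weil pairing, the torsion subgroup of an elliptic curve over $K$ is then $\Z_m$ or $\Z_2\oplus\Z_{2m}$. By Merel's theorem \cite{mer}, $m$ is bounded in terms of $k$.

The modular curve $X_1(m)$ has genus at least $3$ for $m=17$ and for $m\geq19$, and $X_1(2,2m)$ has genus at least $3$ for $m\geq7$. By Mazur's theorem \cite{maz}, all rational points on these curves are cusps. Apply Theorem \ref{main}, (i) to the finitely many of them allowed by Merel's bound. For almost all $K$, all their $K$-rational points are cusps as well, and Theorem \ref{tors} follows.

\medskip
\noindent\textbf{Remark.}
Lifting points to the auxiliary covers in Lemma \ref{key} is the descent of Darmon and Granville \cite{dg}. The uniform Mordell--Lang method was applied to quadratic points by Ge \cite{ge}. The obstruction given by a Frobenius element that fixes no branch point is well known; see for example \cite{ks}.

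Our argument does not cover genus $2$, where $W$ is all of $\operatorname{Pic}^2(X)$. For this reason Theorem \ref{tors} retains $\Z_{13}$, $\Z_{16}$ and $\Z_{18}$, although we expect them to occur over $0\%$ of the fields. Among curves of genus at least $3$, the only cases left open for abelian $G$ of even order concern hyperelliptic and bielliptic curves. They arise when $g=3$ and $G$ is not of the form $\Z_2^k$, or when $G$ is the product of a cyclic $2$-group and a non-cyclic group of odd order.

\end{document}
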